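\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[1]{itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eo}{\varepsilon}

\title{Connected quartic graphs with the most Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The largest number of Eulerian orientations of a simple connected $4$-regular
  graph on $n$ vertices is determined for every $n \ge 16$, together with all
  extremal graphs. It equals $\frac94 \cdot 16^{(n-1)/5}$ when
  $n \equiv 1 \pmod 5$. The exact maximum was previously known for small $n$,
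  by exhaustive computation.

  For simple $2$-connected $4$-regular graphs we prove the bound
  $16^{n/5} + 2 \cdot 4^{n/5}$, which is attained whenever $5$ divides $n$.
  These results solve two extremal problems left open by Bartzos and Samaris.
\end{abstract}

\tableofcontents

\section{Introduction}

How many ways are there to direct the edges of a graph so that every vertex has
as many entering edges as leaving ones? Such orientations are called Eulerian,
and we write $\eo(G)$ for their number. The question goes back to Pauling's
estimate \cite{Pau35} of the residual entropy of ice in 1935. In that model the
graph is quartic, that is, $4$-regular, and quartic graphs are our subject. For
them $\eo(G)$ is also the number of nowhere-zero $\mathbb{Z}_3$-flows.

Lieb \cite{Lie67} found the growth rate of $\eo(G)$ for the square lattice.
Bounds for all regular graphs of even degree were given by Schrijver. In degree
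four they read as follows.

\begin{theorem}[Schrijver \cite{Sch83}, 1983]
  Every loopless quartic graph $G$ on $n$ vertices satisfies
  \[
    (3/2)^n \le \eo(G) \le 6^{n/2}.
  \]
\end{theorem}

The upper bound is attained when every component consists of four parallel
edges. Refinements of it are due to Las Vergnas \cite{LV83,LV90}. For simple
graphs, Schrijver conjectured that disjoint unions of cliques are extremal, and
the quartic case of this has recently been proved.

\begin{theorem}[Bartzos--Samaris \cite{BS26}, Srimani--Verstra\"ete--Yang
  \cite{SVY26}, 2026]
  Every simple quartic graph $G$ on $n$ vertices satisfies
  \[
    \eo(G) \le 24^{n/5},
  \]
  with equality only if all components of $G$ are copies of $K_5$.
\end{theorem}

Both upper bounds are attained by graphs with many small components, which
leaves the problem for connected graphs. Bartzos and Samaris \cite{BS26} studied
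this problem for simple quartic graphs. They found the maximum for $n \le 15$ by
computer, and gave separate upper bounds for graphs with and without a cut
vertex. Two problems remained. The first is to find the maximum for graphs with
a cut vertex, for which they conjectured an extremal family. The second is to
sharpen the bound for $2$-connected graphs.

Our main result gives the maximum and the extremal graphs for every order beyond
their computation.

\begin{theorem} \label{thm:connected}
  Every simple connected quartic graph $G$ on $n \ge 16$ vertices satisfies
  $\eo(G) \le m_n$, and the graphs attaining this bound are exactly the members
  of $\mathcal{M}_n$. Here $m_n$ and $\mathcal{M}_n$ are the number and the
  nonempty family defined in Section~\ref{sec:extremal}. For $n \ge 25$,
  \[
    m_n = \frac94 \cdot 3^r \cdot 16^{(n-1-2r)/5},
  \]
  where $r \in \{0,1,2,3,4\}$ is determined by $2r \equiv n-1 \pmod 5$.
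\end{theorem}

Every extremal graph has a cut vertex and at most six end-blocks. For
$n \equiv 1 \pmod 5$ it is the chain shown in Figure~\ref{fig:chain}. The
conjecture of \cite{BS26} therefore holds for a given $n \ge 16$ precisely when
the graph proposed there lies in $\mathcal{M}_n$. We do not reproduce their
family or carry out this comparison here.

For the second problem we obtain the following bound.

\begin{theorem} \label{thm:biconnected}
  Every simple $2$-connected quartic graph $G$ on $n$ vertices satisfies
  \[
    \eo(G) \le 16^{n/5} + 2 \cdot 4^{n/5}.
  \]
  This bound is attained for every $n$ divisible by $5$.
\end{theorem}

Thus forbidding cut vertices does not change the growth rate
$16^{1/5} = 1.7411\ldots$, and no bound $O(\beta^n)$ with a smaller $\beta$
holds for $2$-connected graphs. We do not determine the growth rate for
$3$-connected graphs.

\begin{remark}
  The proofs are by induction on graphs with loops and parallel edges. The
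  counting rules in Lemma~\ref{lem:rules} are standard in the theory of the
  Martin polynomial, see \cite{LV83}, and the decomposition along cut vertices
  is used in \cite{BS26}. A bound with correction factors for multiple edges
  appears in \cite{SVY26}. Horak and Kim \cite{HK22} bounded the number of
  perfect matchings of connected cubic graphs by an induction with the same
  three kinds of steps as ours: cutting along a small separator, removing a
  shortest cycle, and averaging over the local modifications at a vertex.
  Everything we need is proved below, and no computer search is involved.
\end{remark}

\section{The extremal graphs} \label{sec:extremal}

This section contains the counting rules and numerical inequalities used in the
proofs, followed by the constructions.

Graphs may have loops and parallel edges unless they are called simple. A loop
contributes two to the degree and has two orientations. A \textbf{double edge}
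is a pair of vertices joined by exactly two edges. For a set $X$ of vertices,
$d(X)$ is the number of edges leaving $X$; in a quartic graph it is even. The
graph $G/X$ is obtained by deleting the edges inside $X$ and identifying the
vertices of $X$.

Let $v$ be a vertex of degree four with no loop. Its edges can be divided into
two pairs in three ways. For each of them, deleting $v$ and replacing each pair
$av, vb$ by an edge $ab$ gives a \textbf{splitting} of $G$ at $v$.

\begin{lemma} \label{lem:rules}
  Let $G$ be a quartic graph.
  \begin{enumerate}[label=(\roman*)]
    \item \label{r:split} If $G_1, G_2, G_3$ are the splittings at a vertex $v$,
      then
      \[
        2\eo(G) = \eo(G_1) + \eo(G_2) + \eo(G_3)
        \quad \text{and} \quad \eo(G_i) \le \eo(G) \le 2\eo(G_i).
      \]
    \item \label{r:cut} Suppose that $d(X) = 2$. Obtain $G_1$ and $G_2$ from
      $G[X]$ and $G - X$ by joining, in each of them, the ends of the two cut
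      edges by a new edge. Then $\eo(G) = \frac12 \eo(G_1) \eo(G_2)$.
    \item \label{r:double} Suppose that $G$ is loopless, that $uv$ is a double
      edge, and that the other edges at $u$ and $v$ are $ua, ub, vx, vy$. Let
      $G' = G/\{u,v\}$, and obtain $G''$ from $G - \{u,v\}$ by adding edges $ab$
      and $xy$. Then $\eo(G) = \eo(G') + \eo(G'')$.
    \item \label{r:K4} If $G[X]$ is a copy of $K_4$, then $\eo(G) = 4\eo(G/X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In an Eulerian orientation, exactly half of the edges of any cut point in each
  direction. We use this throughout.

  \ref{r:split} The number $\eo(G_i)$ counts the Eulerian orientations of $G$ in
  which both pairs defining $G_i$ consist of an entering and a leaving edge.
  Each Eulerian orientation is counted for exactly two values of $i$. This gives
  the identity and the first inequality.

  For the second inequality, pair the edge-ends at every vertex other than $v$.
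  Such a system of pairings decomposes the edges into closed trails avoiding $v$
  and two trails with their ends at $v$. Directing each trail arbitrarily gives
  an Eulerian orientation, and every Eulerian orientation arises from the same
  number $2^{|V(G)|-1}$ of systems. Among the four ways of directing the two
  trails at $v$, either two or four give orientations counted by $\eo(G_i)$.

  \ref{r:cut} The two cut edges point in opposite directions, which leaves two
  choices. By reversal symmetry, each choice extends in $\frac12 \eo(G_i)$ ways
  on the $i$th side.

  \ref{r:double} Direct $ua, ub, vx, vy$ so that two of them enter $\{u,v\}$.
  The double edge can then be directed in two ways if exactly one of $ua, ub$
  enters $u$, and in one way otherwise. The term $\eo(G')$ counts both
  situations once, and $\eo(G'')$ counts the first again.

  \ref{r:K4} Direct the four edges leaving $X$ so that two of them enter $X$.
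  This prescribes out-degrees $1,1,2,2$ at specified vertices of the $K_4$, and
  there are four such tournaments.
\end{proof}

We use the constants
\begin{gather*}
  c = 16^{1/5} = 1.74110\ldots, \qquad
  \gamma = \frac{2c}{3} = 1.16073\ldots, \\
  A = \frac{9}{4c} = 1.29228\ldots, \qquad
  q = 4^{-1/5} = 0.75785\ldots.
\end{gather*}
They satisfy $\gamma A = \frac32$ and $\gamma^2 A = c = q^{-2}$. Note also that
$q^5 = 0.25$ and $q^6 < 0.19$. Three sequences will serve as upper bounds:
\[
  S_n = 1 + 2q^n, \qquad N_n = 1.05 + q^n, \qquad T_n = 1.01 + 0.66\,q^n.
\]

\begin{lemma} \label{lem:ineq}
  In parts \ref{i:twist}--\ref{i:split}, let $n \ge 6$.
  \begin{enumerate}[label=(\roman*)]
    \item \label{i:compare} $T_k \le N_k \le \gamma T_k$ for $k \ge 4$, and
      $S_k \le \gamma N_k$ for $k \ge 5$.
    \item \label{i:twist}
      $N_{n-1}/(c\gamma) + 4A/(3c^2\gamma) \le 1.01 + 0.653\,q^n \le T_n$.
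    \item \label{i:zero} $(\max(S_{n-1}, N_{n-1}) + 1)/(c\gamma) \le N_n$.
    \item \label{i:one}
      $N_{n-1}/c + \gamma T_{n-2}/c^2 \le 0.99 + 1.198\,q^n \le N_n$.
    \item \label{i:two}
      $\gamma T_{n-1}/c + N_{n-2}/c^2 \le 1.02 + 1.155\,q^n \le N_n$.
    \item \label{i:split} Both $\frac13(\gamma N_{n-1} + 2S_{n-1}/\gamma)$ and
      $\frac13(2N_{n-1} + S_{n-1}/\gamma)$ are less than $S_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part \ref{i:compare} follows from $\gamma T_k \ge 1.17 + 0.76\,q^k$ and
  $\gamma N_k \ge 1.218 + 1.16\,q^k$. Every expression in the other parts is an
  affine function of $q^n$. The middle terms in \ref{i:twist}, \ref{i:one} and
  \ref{i:two} are obtained by rounding the two coefficients upwards. In the same
  way, the two expressions in \ref{i:zero} are at most $0.99 + 1.306\,q^n$ and
  $1.015 + 0.653\,q^n$, and those in \ref{i:split} are at most
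  $0.981 + 2.027\,q^n$ and $0.988 + 1.638\,q^n$. The claims now follow from
  $q^n < 0.19$.
\end{proof}

Let $D_n$ be the cycle of length $n \ge 2$ with all edges doubled, so that $D_2$
consists of four parallel edges. In an Eulerian orientation, the net flow along
the cycle is the same on each doubled edge, and it is $0$ or $\pm 2$. Hence
\[
  \eo(D_n) = 2^n + 2.
\]
Let $K_4^+$ be $K_4$ with two disjoint edges doubled. Let $K_5^+$ be obtained
from $K_5$ by replacing one vertex with a double edge, each end of which keeps
two of the old edges. Lemma~\ref{lem:rules} gives
\begin{gather*}
  \eo(K_4^+) = \eo(D_3) + \eo(D_2) = 16, \qquad
  \eo(K_5) = \tfrac32 \eo(K_4^+) = 24, \\
  \eo(K_5^+) = \eo(K_5) + \eo(K_4^+) = 40.
\end{gather*}

The extremal graphs are assembled from the following five simple graphs. In the
table, $k$ and $j$ are the numbers of vertices of degree four and two.
\begin{center}
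  \begin{tabular}{c|l|c|c|c}
    & description & $k$ & $j$ & $\eo$ \\ \hline
    $B_1$ & $K_5$ with one edge subdivided & 5 & 1 & 24 \\
    $B_2$ & $K_5^+$ with one of the two parallel edges subdivided & 6 & 1 & 40 \\
    $B_3$ & $K_4^+$ with one edge of each parallel pair subdivided & 4 & 2 & 16 \\
    $B_4$ & the triangle & 0 & 3 & 2 \\
    $B_5$ & $D_2$ with three edges subdivided & 2 & 3 & 6
  \end{tabular}
\end{center}

\begin{definition}
  A connected quartic graph is \textbf{standard} if each of its blocks is one of
  $B_1, \dotsc, B_5$. We write $b_i$ for the number of its blocks of type $B_i$.

  Let $n \ge 16$, and choose $r \in \{0,1,2,3,4\}$ with
  $2r \equiv n-1 \pmod 5$.
  \begin{itemize}
    \item If $n \notin \{17,19,22,24\}$, put
      $m_n = \frac94 \cdot 3^r \cdot 16^{(n-1-2r)/5}$. The family
      $\mathcal{M}_n$ consists of the standard graphs on $n$ vertices with
      $b_2 = 0$ and $b_4 + 2b_5 = r$.
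    \item If $n \in \{17,19,22,24\}$, put $m_n = \frac53 m_{n-1}$. The family
      $\mathcal{M}_n$ consists of the standard graphs on $n$ vertices with
      $b_2 = 1$, $b_4 = r - 3$ and $b_5 = 0$.
  \end{itemize}
  For $k \ge 1$, the \textbf{necklace} $R_k$ is obtained from $D_{2k}$ by
  replacing every second vertex with a $K_4$, each vertex of which receives one
  of the four old edges.
\end{definition}

For example, $m_{16}, \dotsc, m_{20}$ are $9216$, $15360$, $27648$, $46080$ and
$82944$. The necklace $R_k$ is simple and $2$-connected, and has $5k$ vertices.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}
    \foreach \s/\d in {0/1, 6.2/-1} {
      \begin{scope}[shift={(\s,0)}, xscale=\d]
        \draw (-0.9,0.8) -- (-1.5,0) -- (-0.9,-0.8) -- cycle;
        \foreach \y in {0.5,-0.5} {
          \draw (-0.9,0.8) -- (0,\y) -- (-0.9,-0.8);
          \draw (-1.5,0) -- (0,\y) -- (0.7,0);
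          \fill (0,\y) circle (0.05);
        }
        \fill (-0.9,0.8) circle (0.05);
        \fill (-0.9,-0.8) circle (0.05);
        \fill (-1.5,0) circle (0.05);
      \end{scope}
    }
    \foreach \s in {0.7,3.1} {
      \begin{scope}[shift={(\s,0)}]
        \draw (0.7,-0.5) rectangle (1.7,0.5);
        \draw (0,0) -- (0.7,0.5) -- (1.7,-0.5) -- (2.4,0);
        \draw (0,0) -- (0.7,-0.5) -- (1.7,0.5) -- (2.4,0);
        \foreach \x/\y in {0/0, 2.4/0, 0.7/0.5, 0.7/-0.5, 1.7/0.5, 1.7/-0.5} {
          \fill (\x,\y) circle (0.05);
        }
      \end{scope}
    }
  \end{tikzpicture}
  \caption{The extremal graph on $21$ vertices, with blocks
    $B_1, B_3, B_3, B_1$}
  \label{fig:chain}
\end{figure}

\begin{proposition} \label{prop:standard}
  For $n \ge 16$ the family $\mathcal{M}_n$ is nonempty, and
  $m_n > 0.947\,Ac^n$. A standard graph $G$ on $n$ vertices satisfies
  $\eo(G) \le m_n$, with equality exactly when $G \in \mathcal{M}_n$. Moreover,
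  $\eo(R_k) = 16^k + 2 \cdot 4^k$.
\end{proposition}

\begin{proof}
  A cut vertex $z$ of a simple connected quartic graph $G$ sends an even number
  of edges to each component of $G - z$. So it lies in exactly two blocks and
  has degree two in each. Every Eulerian orientation is balanced at $z$ within
  each of these blocks. Hence
  \begin{equation} \label{eq:blocks}
    \eo(G) = \prod_{B \text{ a block of } G} \eo(B).
  \end{equation}

  The blocks of a standard graph form a tree, so $b_1 + b_2 = 2 + b_4 + b_5$.
  Conversely, any nonnegative integers satisfying this relation occur.
  Eliminating $b_1$, we get
  \begin{align}
    n &= 11 + b_2 + 5b_3 + 7b_4 + 9b_5, \label{eq:order} \\
    \eo(G) &= 576 \cdot (5/3)^{b_2}\, 16^{b_3}\, 48^{b_4}\, 144^{b_5}
      = Ac^n \sigma^{b_2} \tau^{h}, \notag
  \end{align}
  where $h = b_4 + 2b_5$, $\sigma = 5/(3c) = 0.9572\ldots$ and
  $\tau = 3/c^2 = 0.9896\ldots$. These numbers satisfy
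  \[
    \tau^4 > \sigma > \sigma\tau > 0.947 > \sigma^2,
  \]
  and \eqref{eq:order} shows that $b_2 + 2h \equiv 2r \pmod 5$.

  Suppose that $b_2 = 0$. Then $h \equiv r \pmod 5$, so $h \ge r$. By
  \eqref{eq:order}, this requires $n$ to be at least $11, 18, 20, 27, 29$ for
  $r = 0,1,2,3,4$ respectively. From these orders on, $h = r$ is achieved with
  $b_5 = \lfloor r/2 \rfloor$ and a suitable $b_3$. The only orders $n \ge 16$
  left out are $17, 19, 22, 24$. For all others the maximum is
  $Ac^n\tau^r = m_n$, since $\tau^r > \sigma$, and it is attained exactly when
  $b_2 = 0$ and $h = r$.

  For the four remaining orders we have $r \in \{3,4\}$ and $b_2 \ge 1$. If
  $b_2 = 1$ then $h \equiv r - 3 \pmod 5$, and \eqref{eq:order} allows
  $h = r-3$. Since $\sigma\tau > \sigma^2$, this is the only best choice, and it
  gives $Ac^n \sigma \tau^{r-3} = m_n$.

  Finally, $\eo(R_k) = 4^k \eo(D_{2k}) = 4^k(4^k + 2)$ by
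  Lemma~\ref{lem:rules}\ref{r:K4}.
\end{proof}

\section{Proof of Theorem~\ref{thm:connected}} \label{sec:connected}

The operations in Lemma~\ref{lem:rules} create loops and parallel edges. We
therefore prove a weighted bound for all connected quartic graphs, which is
stronger for $4$-edge-connected ones. Theorem~\ref{thm:connected} follows by
applying it to each block.

\begin{definition}
  Let $\ell(G)$ be the number of loops of $G$. Let $s(G)$ be the number of
  non-loop edges minus the number of adjacent pairs of distinct vertices. If $G$
  is quartic with $n$ vertices, put
  \[
    \rho(G) = \frac{\eo(G)}{c^n\, \gamma^{s(G)}\, (4/3)^{\ell(G)}}.
  \]
  A quartic graph is \textbf{prime} if it has at least two vertices and
  $d(X) \ge 4$ for every nonempty proper set $X$ of vertices. A \textbf{joint}
  is a vertex lying on two double edges.
\end{definition}

Two structural facts will be needed.

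\begin{lemma} \label{lem:prime}
  A prime graph $G$ has no loop, and it has no three parallel edges unless
  $G = D_2$. If $d(X) = 4$, then $G[X]$ and $G - X$ are connected and $G/X$ is
  prime. If in addition $G$ is simple, then $|X| = 1$, or $G[X] = K_4$, or
  $|X| \ge 5$.
\end{lemma}

\begin{proof}
  At most two edges leave a vertex with a loop, or the pair of ends of three
  parallel edges. At least four edges leave each component of $G[X]$, so there
  is only one component, and likewise for $G - X$. Every cut of $G/X$ is a cut
  of $G$. The last claim holds because $G[X]$ has $2|X| - 2$ edges.
\end{proof}

Let $C_n^2$ be the graph on $\mathbb{Z}_n$ in which $i$ is adjacent to
$i \pm 1$ and $i \pm 2$.

\begin{lemma} \label{lem:square}
  Let $G$ be a simple connected quartic graph on $n \ge 6$ vertices. Suppose
  that $G$ contains no $K_4$ and that every vertex lies in at least three
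  triangles. Then $G = C_n^2$, and $\rho(G) < S_n$.
\end{lemma}

\begin{proof}
  The neighborhood of each vertex induces a triangle-free graph with at least
  three edges. It is therefore a star, a $4$-cycle or a path, and in particular
  it is connected.

  Suppose that the neighborhood of $v$ is a star with center $u$, and let $a$ be
  a leaf. Then the edge $uv$ is a component of the neighborhood of $a$, a
  contradiction.

  Suppose that the neighborhood of $v$ is a $4$-cycle. Each vertex of this cycle
  has one further neighbor. By connectedness of its neighborhood, it shares this
  neighbor with an adjacent vertex of the cycle. If all four vertices have the
  same further neighbor, then $G$ is the octahedron $C_6^2$. Otherwise some
  vertex $x$ is adjacent to exactly two vertices $a, b$ of the cycle, and these
  are adjacent. Then $ab$ is a component of the neighborhood of $x$, a
  contradiction.

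  We are left with the case in which all neighborhoods are paths. Call an edge
  \emph{inner} if it lies in two triangles. Each vertex has two inner edges,
  which lead to adjacent vertices, and two other edges, which lead to
  nonadjacent vertices. Let $v_1 \dotsm v_m$ be a cycle of inner edges, so that
  $v_{i-1}$ is adjacent to $v_{i+1}$ for all $i$. If $m = 3$, let $av_1v_2$ be
  the second triangle on $v_1v_2$. Neither $av_1$ nor $av_2$ is inner, although
  $v_1$ and $v_2$ are adjacent, which is impossible. If $m = 4$, the cycle spans
  a $K_4$. So $m \ge 5$, the neighbors of $v_i$ are $v_{i \pm 1}$ and
  $v_{i \pm 2}$, and $G = C_n^2$.

  To count orientations of $C_n^2$, record the directions of the edges
  $\{i, i+1\}$ and $\{i-1, i+1\}$ by signs $x_i$ and $y_i$, with $+1$ meaning
  forward. The orientation is Eulerian exactly when $y_i + x_i + y_{i+1}$ does
  not depend on $i$. Each of the values $\pm 3$ occurs once. The value $1$
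  occurs once for each cyclic sequence $(y_i)$ without two consecutive entries
  $-1$, and the value $-1$ occurs equally often. These sequences are counted by
  the Lucas numbers, so with $\varphi = (1 + \sqrt5)/2$,
  \[
    \eo(C_n^2) = 2\bigl(\varphi^n + (-\varphi)^{-n}\bigr) + 2.
  \]
  For $n = 6,7,8,9$ this equals $38, 60, 96, 154$, while $c^n S_n$ exceeds
  $38.4, 62, 102, 171$. For $n \ge 10$ it is at most $2\varphi^n + 3 < c^n$.
\end{proof}

The next theorem is the main step.

\begin{theorem} \label{thm:weighted}
  Let $G$ be a connected quartic graph on $n$ vertices.
  \begin{enumerate}[label=(\alph*)]
    \item \label{w:all} We have $\rho(G) \le \frac32$, and $\rho(G) \le A$ if
      $G$ is not simple.
    \item \label{w:multi} If $G$ is prime and not simple, then
      $\rho(G) \le N_n$. If $G$ is prime and has a joint, then
      $\rho(G) \le T_n$.
    \item \label{w:simple} If $G$ is prime and simple, then $\rho(G) \le S_n$.
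  \end{enumerate}
\end{theorem}

We argue by induction on $n$. After the prime graphs with at most five vertices
have been listed, Case~1 treats graphs with a cut of two edges, Case~2 treats
prime graphs with a double edge, and Case~3 treats simple prime graphs.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
  If $n = 1$, then $G$ consists of two loops, $\eo(G) = 4$ and $\rho(G) = A$.

  The prime graphs with $2 \le n \le 4$ are $D_2$, $D_3$, $D_4$ and $K_4^+$. For
  $n = 4$ this holds because disjoint pairs of vertices are joined by equally
  many edges. By Lemma~\ref{lem:prime}, a prime graph on five vertices is $K_5$
  or arises from $D_4$ or $K_4^+$ by expanding a vertex into a double edge. We
  count the orientations of the expansions by
  Lemma~\ref{lem:rules}\ref{r:double}. Expanding $D_4$ gives $D_5$ or a graph
  with $s = 3$ and $\eo = 18 + 10$. Expanding $K_4^+$ gives a graph with $s = 3$
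  and $\eo = 16 + 12$, or a graph $W$ with two disjoint double edges and
  $\eo = 16 + 10$. This yields the following table, in which decimals are
  rounded upwards.
  \begin{center}
    \begin{tabular}{c|cccccccc}
      & $D_2$ & $D_3$ & $K_4^+$ & $D_4$ & $K_5$ & $W$ & $D_5$ & others \\ \hline
      $n$ & 2 & 3 & 4 & 4 & 5 & 5 & 5 & 5 \\
      $s$ & 3 & 3 & 2 & 4 & 0 & 2 & 5 & 3 \\
      $\eo$ & 6 & 10 & 16 & 18 & 24 & 26 & 34 & 28 \\
      $\rho$ & 1.266 & 1.212 & $A$ & 1.080 & 1.5 & 1.207 & 1.009 & 1.120
    \end{tabular}
  \end{center}
  The graphs $D_2$, $K_4^+$, $K_5$ and $W$ have no joint, and the theorem holds
  for all graphs in the table.

  For prime graphs we may now assume that $n \ge 6$. Since then $N_n < A$ and
  $S_n < \frac32$, part \ref{w:all} for these graphs follows from \ref{w:multi}
  and \ref{w:simple}.

  One consequence of the induction hypothesis will be used twice. Let $K$ be a
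  prime graph on $k$ vertices, where $4 \le k < n$. Suppose that deleting two
  edges with a common end decreases $s(K)$ by $i$. Then
  \begin{equation} \label{eq:two-edges}
    \gamma^i \rho(K) \le \gamma^2 T_k.
  \end{equation}
  Indeed, if $i = 2$ then $K$ has a joint, because it has no three parallel
  edges. If $i = 1$ then $K$ is not simple, and
  $\rho(K) \le N_k \le \gamma T_k$. If $i = 0$ then
  $\rho(K) \le \gamma N_k \le \gamma^2 T_k$. Here we used
  Lemma~\ref{lem:ineq}\ref{i:compare}.

  \medskip
  \textbf{Case 1.} The graph $G$ has a cut of two edges. Take $G_1, G_2$ as in
  Lemma~\ref{lem:rules}\ref{r:cut}. Let $\kappa_i$ be $\frac43$ if the new edge
  of $G_i$ is a loop, $\gamma$ if it is a non-loop edge parallel to an old edge,
  and $1$ otherwise. Put $h_i = \kappa_i \rho(G_i)$. By part \ref{w:all} for
  $G_i$, we have $h_i \le \frac43 A = 3/c$ if the new edge is a loop, and
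  $h_i \le \frac32$ if it is not.

  The two cut edges are parallel exactly when both new edges are loops. In that
  case $\rho(G) = h_1h_2/(2\gamma)$, and otherwise $\rho(G) = h_1h_2/2$.
  According as there are zero, one or two new loops, $\rho(G)$ is thus at most
  \[
    \frac98, \qquad \frac{9}{4c} = A, \qquad \text{or} \qquad
    \frac{27}{4c^3} < A.
  \]
  This proves \ref{w:all}. If $G$ has no loop and no cut vertex, then the two
  cut edges are disjoint and no new loop arises. We record for later use that
  \begin{equation} \label{eq:nine-eighths}
    \rho(G) \le \tfrac98 \quad
    \text{if $G$ is not prime and has no loop and no cut vertex.}
  \end{equation}

  \medskip
  \textbf{Case 2.} The graph $G$ is prime and not simple. If $G = D_n$, then
  $c\gamma > 2$ gives $\rho(G) \le 1 + 2^{1-n} \le T_n$. Otherwise the double
  edges of $G$ form disjoint paths. Let $uv$ be the last double edge of a
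  longest such path, with $v$ as its end. Define $a, b, x, y, G', G''$ as in
  Lemma~\ref{lem:rules}\ref{r:double}; see Figure~\ref{fig:double}. Then
  $x \ne y$. By Lemma~\ref{lem:prime}, $G'$ is prime and $G''$ is connected.
  Writing $\Delta' = s(G') - s(G)$ and $\Delta'' = s(G'') - s(G)$, we have
  \begin{equation} \label{eq:double}
    \rho(G) = \frac{\gamma^{\Delta'}}{c}\, \rho(G')
      + \frac{\gamma^{\Delta''} (4/3)^{\ell(G'')}}{c^2}\, \rho(G'').
  \end{equation}

  \begin{figure}[t]
    \centering
    \begin{tikzpicture}[scale=0.85]
      \foreach \s in {0,4.5,9} {
        \begin{scope}[shift={(\s,0)}]
          \fill (-1.2,0.6) circle (0.06) node[left] {$a$};
          \fill (-1.2,-0.6) circle (0.06) node[left] {$b$};
          \fill (1.2,0.6) circle (0.06) node[right] {$x$};
          \fill (1.2,-0.6) circle (0.06) node[right] {$y$};
        \end{scope}
      }
      \draw (-1.2,0.6) -- (-0.5,0) -- (-1.2,-0.6);
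      \draw (1.2,0.6) -- (0.5,0) -- (1.2,-0.6);
      \draw (-0.5,0) to[bend left] (0.5,0);
      \draw (-0.5,0) to[bend right] (0.5,0);
      \fill (-0.5,0) circle (0.06) node[above=2pt] {$u$};
      \fill (0.5,0) circle (0.06) node[above=2pt] {$v$};
      \node at (0,-1.1) {$G$};
      \draw (3.3,0.6) -- (5.7,-0.6);
      \draw (3.3,-0.6) -- (5.7,0.6);
      \fill (4.5,0) circle (0.06);
      \node at (4.5,-1.1) {$G'$};
      \draw (7.8,0.6) to[bend left=60] (7.8,-0.6);
      \draw (10.2,0.6) to[bend right=60] (10.2,-0.6);
      \node at (9,-1.1) {$G''$};
    \end{tikzpicture}
    \caption{Case 2: the two reductions of a double edge}
    \label{fig:double}
  \end{figure}

  \textbf{Subcase 2-1.} The graph $G$ has a joint. Then $a = b$ by the choice of
  $uv$. Moreover $a \notin \{x,y\}$, since $G'$ has no three parallel edges.
  Thus $G'$ is not simple and $\Delta' = -1$. In forming $G''$ we lose two
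  double edges, add a loop at $a$, and add one more edge. So $\Delta'' \le -1$,
  $\ell(G'') = 1$ and $\rho(G'') \le A$. By \eqref{eq:double} and
  Lemma~\ref{lem:ineq}\ref{i:twist},
  \[
    \rho(G) \le \frac{N_{n-1}}{c\gamma} + \frac{4A}{3c^2\gamma}
      \le T_n \le N_n.
  \]

  In the remaining subcases $G$ has no joint. Then $a \ne b$ and $G''$ is
  loopless. With $t = |\{a,b\} \cap \{x,y\}|$ we have $\Delta' = t - 1$ and
  $\Delta'' \le 1$.

  \textbf{Subcase 2-2.} Suppose that $t = 0$. If $G''$ is not simple, then
  $\gamma^{\Delta''} \rho(G'') \le \gamma A = \frac32$. If $G''$ is simple, then
  $\Delta'' < 0$ and the same bound holds. As $3/(2c^2) = 1/(c\gamma)$,
  Lemma~\ref{lem:ineq}\ref{i:zero} gives
  \[
    \rho(G) \le \frac{\rho(G') + 1}{c\gamma} \le N_n.
  \]

  \textbf{Subcase 2-3.} Suppose that $t = 1$, say $a = x$. Then $G'$ is not
  simple. The graph $G''$ coincides with $G/\{u,v,a\}$, so it is prime. Its two
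  new edges meet at $a$, and deleting them decreases $s(G'')$ by $\Delta'' + 1$.
  By \eqref{eq:two-edges} we have
  $\gamma^{\Delta''} \rho(G'') \le \gamma T_{n-2}$. Hence, by
  Lemma~\ref{lem:ineq}\ref{i:one},
  \[
    \rho(G) \le \frac{N_{n-1}}{c} + \frac{\gamma T_{n-2}}{c^2} \le N_n.
  \]

  \textbf{Subcase 2-4.} Suppose that $t = 2$. Then the contracted vertex of $G'$
  is a joint. The vertices $a, b$ are not adjacent in $G$, since otherwise at
  most two edges would leave $\{u,v,a,b\}$. So $ab$ is a double edge of $G''$
  and $\Delta'' = 0$. Again $G'' = G/\{u,v,a\}$ is prime. By
  Lemma~\ref{lem:ineq}\ref{i:two},
  \[
    \rho(G) \le \frac{\gamma T_{n-1}}{c} + \frac{N_{n-2}}{c^2} \le N_n.
  \]

  \medskip
  \textbf{Case 3.} The graph $G$ is prime and simple.

  \textbf{Subcase 3-1.} Some splitting at some vertex $v$ is not prime. Then
  $V(G) \setminus \{v\}$ has a partition into nonempty sets $X, Y$ with at most
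  two edges between them. As $d(X)$ and $d(Y)$ are at least four, there are
  exactly two such edges, and $v$ has two edges to each of $X$ and $Y$. Since
  $G$ is simple, neither set is a single vertex.

  Suppose that the two edges between $X$ and $Y$ have a common end $v'$, say in
  $X$. Then $v'$ is not adjacent to $v$, for otherwise
  $d(X \setminus \{v'\}) = 2$. In this event we remove $v'$ from $X$. We arrive
  at one of two configurations.
  \begin{enumerate}[label=(\Alph*)]
    \item \label{c:A} The vertex set is partitioned into $\{v\}, X, \{v'\}, Y$.
      Each of $v, v'$ has two edges to $X$ and two to $Y$, and there are no
      other edges between the parts.
    \item \label{c:B} The vertex set is partitioned into $\{v\}, X, Y$. Any two
      parts are joined by two edges, and those between $X$ and $Y$ are disjoint.
  \end{enumerate}
  In both, $|X|, |Y| \ge 4$ by Lemma~\ref{lem:prime}. The four edges leaving $X$
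  form two pairs, namely the edges to $v$ and the other two. The edges of each
  pair have distinct ends in $X$. The same holds for $Y$.

  Let $X^* = G/(V(G) \setminus X)$, which is prime. Let $X^\circ$ be its
  splitting at the contracted vertex along these two pairs. Then $X^\circ$ is
  connected and loopless, and $s(X^\circ) \le 2$. Put $m = |X| + 1$ and
  \[
    p = q^m, \qquad a = \frac{\eo(X^\circ)}{c^m}, \qquad
    \alpha = \frac{\eo(X^*) - \eo(X^\circ)}{c^m}.
  \]
  Define $p', b, \beta$ from $Y$ in the same way. By
  Lemma~\ref{lem:rules}\ref{r:split} we have $0 \le \alpha \le a$ and
  $0 \le \beta \le b$.

  The number $\eo(X^*)$ counts the orientations of the edges meeting $X$ that
  are balanced at every vertex of $X$. Among them, $\eo(X^\circ)$ have an
  entering and a leaving edge in each pair; we call these \emph{neutral}. In the
  others one pair enters $X$ and the other leaves, and the two possibilities are
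  equally frequent. An Eulerian orientation of $G$ is neutral on $X$ if and only
  if it is neutral on $Y$. In \ref{c:A}, any two neutral orientations fit
  together. In \ref{c:B}, half of the pairs of neutral orientations do, because
  they must agree on the shared edges. In both, half of the pairs of non-neutral
  orientations fit together. Therefore
  \begin{align*}
    \rho(G) &= ab + \tfrac12 \alpha\beta, & pp' &= q^n
      && \text{in \ref{c:A}}, \\
    \rho(G) &= \tfrac{c}{2} (ab + \alpha\beta), & pp' &= q^{n+1}
      && \text{in \ref{c:B}}.
  \end{align*}

  We next find $a_0 \ge \alpha_0 \ge 0$ such that $a \le a_0$ and
  $a + \alpha \le a_0 + \alpha_0$. Say that $X$ is of type~I if the four edges
  leaving it have distinct ends in $X$, and of type~II otherwise.

  For type~I, the graph $X^*$ is simple, so $a + \alpha \le S_m = 1 + 2p$. Part
  \ref{w:all} for $X^\circ$ gives $a \le \max(\gamma^2 A, \frac32)/c = 1$. We
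  take
  \[
    a_0 = 1, \qquad \alpha_0 = 2p, \qquad \text{and note that } p \le 0.25.
  \]

  For type~II we have $G[X] \ne K_4$, so $m \ge 6$. The graph $X^*$ has one
  double edge, or two double edges meeting in a joint. In either case
  \[
    a + \alpha \le \max(\gamma N_m, \gamma^2 T_m) = \gamma^2 T_m
      \le 1.361 + 0.89\,p.
  \]
  Let $z \in X$ be an end of an edge from each pair. Then $X^\circ$ is the
  contraction of $(V(G) \setminus X) \cup \{z\}$ in $G$, so it is prime. Its two
  new edges meet at $z$, and \eqref{eq:two-edges} gives
  \[
    a \le \gamma^2 T_{m-1}/c \le 0.782 + 0.674\,p.
  \]
  Since $p < 0.19$, we may take
  \[
    a_0 = 0.8 + 0.6\,p, \qquad \alpha_0 = 0.62.
  \]

  Choose $b_0, \beta_0$ for $Y$ by the same rule. For $0 \le \mu \le 1$,
  \begin{align*}
    ab + \mu\alpha\beta
      &= a(b - \mu\beta) + \mu(a + \alpha)\beta
      \le a_0 b + \mu\alpha_0\beta \\
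      &= b(a_0 - \mu\alpha_0) + \mu\alpha_0(b + \beta)
      \le a_0 b_0 + \mu\alpha_0\beta_0.
  \end{align*}
  Up to exchanging $X$ and $Y$, there are three combinations of types.
  \begin{center}
    \small
    \begin{tabular}{c|l|l}
      $X, Y$ & $a_0b_0 + \frac12\alpha_0\beta_0 - 2pp'$
        & $a_0b_0 + \alpha_0\beta_0 - 3pp'$ \\[2pt] \hline
      I, I & $1$ & $1 + pp'$ \\
      II, I & $0.8 + 0.6p + 0.62p' - 2pp'$ & $0.8 + 0.6p + 1.24p' - 3pp'$ \\
      II, II & $0.8322 + 0.48(p+p') - 1.64pp'$ & $1.0244 + 0.48(p+p') - 2.64pp'$
    \end{tabular}
  \end{center}
  Each entry is affine in $p$ and in $p'$ separately. It is therefore enough to
  evaluate it at the endpoints of the ranges, which are $[0, 0.25]$ for type~I
  and $[0, 0.19]$ for type~II. The entries in the middle column are at most $1$,
  and those in the last column are at most $1.12$. Thus
  $\rho(G) \le 1 + 2q^n = S_n$ in \ref{c:A}, while in \ref{c:B},
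  \[
    \rho(G) \le \tfrac{c}{2}(1.12 + 3q^{n+1}) \le 0.98 + 1.98\,q^n < S_n.
  \]

  In the remaining subcases all splittings of $G$ are prime.

  \textbf{Subcase 3-2.} Some set $X$ induces a $K_4$. No vertex outside $X$ has
  two neighbors in $X$, since a splitting at that vertex would leave at most two
  edges in the cut around $X$. Hence $n \ge 8$, and $G/X$ is simple and prime.
  Using Lemma~\ref{lem:rules}\ref{r:K4} and $4/c^3 = q$, we get
  \[
    \rho(G) \le q S_{n-3} = q + 2cq^n < S_n,
  \]
  because $2(c-1)q^8 < 0.17 < 1 - q$.

  \textbf{Subcase 3-3.} Some vertex $v$ lies in at most two triangles. Let
  $G_1, G_2, G_3$ be the splittings at $v$, and put $t_i = s(G_i)$. Each pair of
  neighbors of $v$ receives a new edge in exactly one splitting, so
  $t_1 + t_2 + t_3 \le 2$. Since $\gamma/(2c) = \frac13$,
  Lemma~\ref{lem:rules}\ref{r:split} expresses $\rho(G)$ as an average:
  \[
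    \rho(G) = \frac13 \sum_{i=1}^3 \gamma^{t_i - 1} \rho(G_i).
  \]
  For $t_i = 0, 1, 2$, the $i$th summand is at most $S_{n-1}/\gamma$, $N_{n-1}$,
  $\gamma N_{n-1}$ respectively. These three bounds increase, by
  Lemma~\ref{lem:ineq}\ref{i:compare}. So the worst triples are $(2,0,0)$ and
  $(1,1,0)$, and Lemma~\ref{lem:ineq}\ref{i:split} gives $\rho(G) < S_n$.

  \textbf{Subcase 3-4.} The graph $G$ contains no $K_4$, and every vertex lies
  in at least three triangles. Then $\rho(G) < S_n$ by Lemma~\ref{lem:square}.
  This completes the induction.
\end{proof}

The same case analysis shows that few graphs come close to the bound $A$.

\begin{lemma} \label{lem:gap}
  If $G$ is prime and not simple, and $G \notin \{D_2, K_4^+, K_5^+\}$, then
  $\rho(G) \le 1.22$.
\end{lemma}

\begin{proof}
  For $n \le 5$ this is read from the table of small prime graphs, and for
  $n \ge 7$ we have $N_n < 1.2$. For $n = 6$ we go through Case~2 again. If $G$
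  has a joint, then $\rho(G) \le T_6 < 1.14$. In Subcase~2-2, the assumption
  $G \ne K_5^+$ means that $G' \ne K_5$, so
  $\rho(G) \le 2.207/(c\gamma) < 1.1$. In Subcase~2-3 we have
  $\rho(G) \le 0.99 + 1.198\,q^6 < 1.22$. In Subcase~2-4 the graph $G'$ has five
  vertices and a joint, so $\rho(G) \le \frac23 \cdot 1.12 + A/c^2 < 1.18$.
\end{proof}

It remains to show that an extremal graph is standard.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
  By Proposition~\ref{prop:standard}, it suffices to prove that
  $\rho(G) \le 0.945\,A$ when $G$ is not standard. If $G$ has no cut vertex,
  then \eqref{eq:nine-eighths} and Theorem~\ref{thm:weighted}\ref{w:simple} give
  $\rho(G) \le \max(\frac98, S_{16}) < 0.9\,A$. So assume that $G$ has a cut
  vertex.

  For a block $B$ with $k$ vertices of degree four and $j \ge 1$ vertices of
  degree two, put
  \[
    \eta(B) = \frac{\eo(B)}{c^{k+1} \gamma^{j-2}}.
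  \]
  The blocks are the nodes of a tree whose edges are the cut vertices. Summing
  over the blocks therefore gives $\sum (k+1) = n+1$ and $\sum (j-2) = -2$. By
  \eqref{eq:blocks} and $c/\gamma^2 = A$,
  \[
    \rho(G) = A \prod_B \eta(B).
  \]
  The blocks $B_1, \dotsc, B_5$ have $\eta = 1, \sigma, 1, \tau, \tau^2$, where
  $\sigma$ and $\tau$ are as in the proof of Proposition~\ref{prop:standard}.
  These values are at most $1$. We claim that every other block has
  $\eta(B) \le 0.945$, which will finish the proof.

  If $k = 0$, then $B$ is a cycle of length $j \ge 4$, and
  $\eta(B) \le 2/(c\gamma^2) < 0.86$. If $k \ge 1$, suppress the vertices of
  degree two to obtain a quartic graph $H$ with $\eo(H) = \eo(B)$. Since $B$ is
  simple and $2$-connected, $H$ has no loop and no cut vertex. In each class of
  parallel edges of $H$, at most one edge is not subdivided in $B$. Hence
  $j \ge s(H)$, and
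  \[
    \eta(B) = \frac{\rho(H)}{A\, \gamma^{\,j - s(H)}}.
  \]
  There are three possibilities.
  \begin{itemize}
    \item $H$ is not prime. Then $\eta(B) \le 9/(8A) < 0.88$ by
      \eqref{eq:nine-eighths}.
    \item $H$ is prime and simple. If $k \ge 6$, then
      $\eta(B) \le S_6/(A\gamma) < 0.92$. If $H = K_5$, then $j \ge 2$ because
      $B \ne B_1$, and $\eta(B) \le 1/\gamma < 0.87$.
    \item $H$ is prime and not simple. If $j > s(H)$, then
      $\eta(B) \le 1/\gamma$. If $j = s(H)$, then $H$ is none of
      $K_5^+, K_4^+, D_2$, because $B$ is none of $B_2, B_3, B_5$. By
      Lemma~\ref{lem:gap}, $\eta(B) \le 1.22/A < 0.945$. \qedhere
  \end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{thm:biconnected}}

Since $c^n S_n = 16^{n/5} + 2 \cdot 4^{n/5}$, we must show that
$\rho(G) \le S_n$ for every simple $2$-connected quartic graph $G$. For prime
graphs this is Theorem~\ref{thm:weighted}\ref{w:simple}. So suppose that $G$ has
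a cut of two edges, and form $G_1, G_2$ as in Lemma~\ref{lem:rules}\ref{r:cut}.

The two cut edges are disjoint, so each $G_i$ is loopless and has
$s(G_i) \le 1$. Neither has a cut vertex, since such a vertex would also be a
cut vertex of $G$. If $G_i$ has $n_i$ vertices, then deleting its new edge
leaves a simple graph with $2n_i - 1$ edges, so $n_i \ge 5$. As in Case~1 above,
\[
  \rho(G) = \tfrac12 h_1 h_2, \qquad \text{where} \quad
  h_i = \gamma^{s(G_i)} \rho(G_i) \le \tfrac32.
\]
In particular $\rho(G) \le \frac98 = S_{10}$, which settles the case $n = 10$.

If one of the $G_i$ is not prime, then \eqref{eq:nine-eighths} gives
\[
  \rho(G) \le \frac12 \cdot \frac32 \cdot \frac{9\gamma}{8} < 1 < S_n.
\]

Finally, let both $G_i$ be prime and let $n \ge 11$. We may assume that
$n_2 \ge 6$, so that $p = q^{n_1} \le 0.25$ and $p' = q^{n_2} < 0.19$. By
Theorem~\ref{thm:weighted} and Lemma~\ref{lem:ineq}\ref{i:compare}, we have
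$h_i \le \gamma N_{n_i}$ whether or not $G_i$ is simple. Consequently
\begin{align*}
  \rho(G) - 2q^n
    &\le \frac{\gamma^2}{2}(1.05 + p)(1.05 + p') - 2pp' \\
    &\le 0.743 + 0.708(p + p') - 1.326\,pp'.
\end{align*}
In the given range the last expression increases with both $p$ and $p'$, and at
$(0.25, 0.19)$ it is less than $1$. This proves the bound. By
Proposition~\ref{prop:standard}, the necklace $R_{n/5}$ attains it whenever $5$
divides $n$. \qed

\end{document}
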